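\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\varLambda}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of uniqueness for algebraic Delone sets]{A short proof of uniqueness in the discrete tomography of algebraic Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huck and Spie\ss{} proved that the convex subsets of an algebraic Delone set $\La$ are determined by their X-rays in four suitable $\La$-directions, and also by their X-rays in any sufficiently large set of $\La$-directions. We give a short, self-contained proof. One Fourier coefficient converts the directions into roots of unity, and three Galois automorphisms bound their number. The optimal constants $7$, $11$, $9$ and $13$ for lattices and for pentagonal, octagonal and dodecagonal model sets follow without computation. More generally, the optimal constant for $n$-cyclotomic model sets is $\max\{\lcm(n,2),6\}+1$, as conjectured by Huck, Moll and Nilsson.
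\end{abstract}

\maketitle

\section{Introduction}

\emph{Discrete tomography} asks what can be learnt about a finite point set from its \emph{X-rays}, that is, from the numbers of its points on the lines of a few given directions. In the applications to electron microscopy, the unknown set lies in a known Delone set $\La$, which models a planar slice of a crystal or a quasicrystal. The admissible directions are the \emph{$\La$-directions}, those of lines through two points of $\La$. Arbitrary finite subsets cannot be recovered from a fixed finite set of such X-rays, and so one turns to the \emph{convex subsets} of $\La$.

For planar lattices, Gardner and Gritzmann~\cite{GG} showed that four suitable directions, and any seven directions, determine the convex subsets. Huck~\cite[Problem~4.34]{H} asked for an analogue of the second statement for cyclotomic model sets. Huck and Spie\ss~\cite[Thm.~5.10]{HS} gave the answer for all \emph{algebraic Delone sets}: four suitable $\La$-directions suffice, three never do, and any $c_\La$ directions suffice, where $c_\La$ depends only on $\La$. For $n$-cyclotomic model sets with $n=5,8,12$, they found the least values of $c_\La$ to be $11$, $9$, $13$. Huck, Moll and Nilsson~\cite{HMN} computed the least value for $n\le 50$ and $n=61$, and conjectured that it is $\lcm(n,2)+1$ for every $n\geq 3$ other than $4$.

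The proof in~\cite{HS}, which follows the plan of~\cite{GG}, has four stages. Non-uniqueness is first shown to produce a \emph{$U$-polygon}. Darboux's theorem on iterated midpoint polygons then replaces this polygon by an affinely regular one. Next, a long comparison of coefficients, together with the $p$-adic results of~\cite{GG}, classifies the quadruples of roots of unity whose cross ratio lies in a given number field. Finally, the explicit constants are extracted from computed tables with several hundred entries.

Here, we replace the four stages by two arguments. The first passes directly from two convex subsets with equal X-rays to a set $S$ of roots of unity, one for each direction, with the same cross ratios as the directions (Proposition~\ref{fourier}). The second treats $S$ as a whole instead of four points at a time. A Galois automorphism that fixes the cross ratios acts on $S$ both as a power map and as a M\"obius transformation. For a well-chosen automorphism, this confines $S$ to the solutions of a few quadratic or cubic equations (Theorem~\ref{roots}).

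We obtain the theorem of Huck and Spie\ss{} (Theorem~\ref{main}), their theorem on $U$-polygons (Theorem~\ref{polygon}), and the conjectured formula, which contains all the constants above (Theorem~\ref{magic}). We know of no earlier proof of this formula. The proofs of these three theorems use no result of~\cite{GG}, \cite{H} or~\cite{HS}. The classification of quadruples in~\cite[Thm.~4.7 and Cor.~4.10]{HS} is not needed, and we do not reprove it.

Several ideas are borrowed. Taking centroids of the pieces of a symmetric difference is due to Gardner and McMullen~\cite{GM}, and in the discrete case to~\cite{GG}, which is also the model for our use of cross ratios and of hexagons. The study of polygons through finite Fourier series is classical; see Schoenberg~\cite{S}. Conjugating a root of unity $z$ to $-z$ or $\pm z^2$ and then counting intersections is the method of Beukers and Smyth~\cite{BS}. Hubbard~\cite{Hu} applied it to a related problem, previously solved by Fu, of counting the roots of unity that one M\"obius transformation can send to roots of unity. Lemma~\ref{height} is an instance of Northcott's argument~\cite{N}.

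\section{Preliminaries and notation}

We identify the plane with $\C$; the word \emph{linear} means $\R$-linear. A \emph{direction} is a complex number of modulus one, and a \emph{homothety} is a map $z\mapsto\lambda z+t$ with $\lambda>0$ and $t\in\C$. A \emph{Delone set} is a uniformly discrete and relatively dense set $\La\subset\C$. A \emph{$\La$-direction} is a direction parallel to a nonzero element of $\La-\La$. A \emph{convex subset} of $\La$ is a finite set $F$ with $F=\La\cap\conv(F)$. We write $K_\La$ for the field generated by $\La-\La$ and its complex conjugate, and $K^+:=K\cap\R$ for any subfield $K$ of $\C$.

Throughout, $U$ is a finite nonempty set of pairwise nonparallel directions. A nondegenerate convex polygon is a \emph{$U$-polygon} if every line that has a direction in $U$ and contains a vertex contains a second vertex.

\subsection{Cyclotomic fields}
Let $\zeta_m:=e^{2\pi i/m}$, let $\mu_m$ be the group generated by $\zeta_m$, and let $\mu$ be the group of all roots of unity. The only fact that we need about $\Q(\zeta_m)$ is that its automorphisms are the maps given by $\zeta_m\mapsto\zeta_m^a$ with $\gcd(a,m)=1$; see~\cite[Thm.~2.5]{W}.

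\subsection{Cross ratios}\label{cross}
The \emph{cross ratio} of four distinct points of $\C\cup\{\infty\}$ is
$$
\langle z_1,z_2,z_3,z_4\rangle:=\frac{(z_3-z_1)(z_4-z_2)}{(z_3-z_2)(z_4-z_1)}\,.
$$
It is invariant under M\"obius transformations, and it is real for points of the unit circle. Conversely, an injective map that preserves all cross ratios on a set of at least four points is the restriction of a M\"obius transformation. Indeed, some M\"obius transformation agrees with it at three points $z_1,z_2,z_3$, and any further point $z$ is determined by $\langle z_1,z_2,z_3,z\rangle$.

For $w\in\C^*$ of slope $s$, put
$$
\rho(w):=\frac{w}{\bar w}=\frac{1+is}{1-is}\,.
$$
Two vectors are parallel if and only if $\rho$ takes the same value at them. The \emph{cross ratio of four pairwise nonparallel vectors} $w_j$ is that of their slopes or, equivalently, that of the points $\rho(w_j)$. It is invariant under linear automorphisms, because these act on slopes by M\"obius transformations. If the $w_j$ are $\La$-directions, then $\rho(w_j)\in K_\La$, so their cross ratio lies in $K_\La^+$.

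\section{Algebraic Delone sets}

\begin{defi}[{\cite[Def.~3.1]{HS}}]
A Delone set $\La\subset\C$ is \emph{algebraic} if
\begin{itemize}
\item[(Alg)] $K_\La$ has finite degree over $\Q$, and
\item[(Hom)] every finite subset of $K_\La$ is mapped into $\La$ by some homothety.
\end{itemize}
If, in addition, $K_\La\subset\Q(\zeta_n)$ with $n\geq3$, then $\La$ is an \emph{$n$-cyclotomic Delone set}.
\end{defi}

\begin{ex}
The $n$-cyclotomic model sets are algebraic Delone sets with $K_\La=\Q(\zeta_n)$; see~\cite[Sec.~3]{HS}. Among them are the triangular and square lattices ($n=3,4$) and the vertex sets of the T\"ubingen triangle, Ammann--Beenker and shield tilings ($n=5,8,12$).
\end{ex}

\begin{lem}\label{basic}
Let $\La$ be an algebraic Delone set.
\begin{itemize}
\item[(a)] One has $[K_\La:K_\La^+]=2$, and the $\La$-directions are exactly the directions parallel to nonzero elements of $K_\La$.
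\item[(b)] There is an even $N\in\N$ with $K_\La^+\cap\Q(\mu)\subset\Q(\zeta_N)$.
\end{itemize}
\end{lem}
\begin{proof}
The field $K_\La$ is stable under complex conjugation, and it is not real since $\La$ is not contained in a line. For the statement on directions, apply (Hom) to the sets $\{0,w\}$. By (Alg), the field in~(b) is generated by finitely many elements of $\Q(\mu)$, and these involve only finitely many roots of unity.
\end{proof}

We denote the least $N$ as in~(b) by $N_\La$. If $\La$ is $n$-cyclotomic, then $N_\La\le\lcm(n,2)$.

\section{A theorem on roots of unity}

\begin{theorem}\label{roots}
Let $N$ be even, and let $S\subset\mu$ be a finite set such that the cross ratio of any four distinct elements of $S$ lies in $\Q(\zeta_N)$. Then
$$\card(S)\le\max\{N,6\}\,.$$
\end{theorem}
\begin{proof}
We may assume that $\card(S)\geq4$ and, after a rotation, that $1\in S$. Let $\mu_m$ be the group generated by $S$, and write $M:=\lcm(m,N)=Nq$.

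Call an integer $a$ \emph{admissible} if $\gcd(a,M)=1$ and $a\equiv\pm1\pmod N$. The automorphism $\zeta_M\mapsto\zeta_M^a$ then acts on $\Q(\zeta_N)$ as the identity or as complex conjugation. It therefore fixes the cross ratios of $S$, which are real. By Section~\ref{cross}, there is a M\"obius transformation $g_a$ with
$$
g_a(z)=z^a\qquad\text{for all }z\in S.
$$
For admissible $a$ and $r\in\N$, we claim that
\begin{equation}\label{count}
m\nmid a-1\ \text{ and }\ m\mid r(a-1)\quad\Longrightarrow\quad\card(S)\le 2r\,.
\end{equation}
Indeed, each $z\in S$ solves one of the $r$ equations $g_a(z)=\omega z$ with $\omega\in\mu_r$. If one of them held identically, then $g_a(1)=1$ would give $\omega=1$. Then $z^{a-1}=1$ on $S$, contrary to $m\nmid a-1$. So each equation has at most two solutions, and~\eqref{count} follows.

\smallskip
\textbf{Case 1.} \emph{Some prime $p$ divides both $N$ and $q$.} Take $a:=1+M/p$. Since $M/p$ is divisible by $N$ and by every prime factor of $M$, this $a$ is admissible. Moreover, $m\nmid M/p$, as $M$ is the least common multiple of $m$ and $N$. Now~\eqref{count} gives $\card(S)\le2p$. This is $4$ if $p=2$, and a divisor of $N$ if $p$ is odd.

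\smallskip
\textbf{Case 2.} \emph{$N$ and $q$ are coprime.} Then $q$ is odd. Choose an admissible $a$ with $a\equiv-1\pmod N$ and $a\equiv1\pmod q$. As $2q\mid a-1$, one has $M\mid\frac N2(a-1)$. If $m\nmid a-1$, then~\eqref{count} gives $\card(S)\le N$.

If $m\mid a-1$, then $\gcd(m,N)$ divides both $a-1$ and $a+1$, hence divides $2$. Thus $m\mid2q$. Choose an admissible $b$ with $b\equiv1\pmod N$ and $b\equiv2\pmod q$. Then $z^{b-2}=\pm1$ on $S$, so each $z\in S$ solves one of the two equations $g_b(z)=\pm z^2$. Each has at most three solutions, whence $\card(S)\le6$.
\end{proof}

As in~\cite[Def.~4.1]{HS}, let $\mathcal C$ be the set of all numbers
\begin{equation}\label{C}
\frac{(1-\zeta_m^{k_1})(1-\zeta_m^{k_2})}{(1-\zeta_m^{k_3})(1-\zeta_m^{k_4})}\,,
\end{equation}
where $m$ and the $k_j$ are integers with $0<k_3<k_1\le k_2<k_4<m$ and $k_1+k_2=k_3+k_4$. For a field $L\subset\C$, put $\mathcal C(L):=\mathcal C\cap L$.

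\begin{lem}\label{height}
One has $5\notin\mathcal C$, and $\mathcal C(L)$ is finite for every number field $L$.
\end{lem}
\begin{proof}
Let $\alpha$ and $\beta$ be the numerator and the denominator in~\eqref{C}, and let $D:=[\Q(\zeta_m):\Q]$. Both are nonzero algebraic integers whose conjugates have modulus at most $4$. Their norms are therefore nonzero integers of modulus at most $4^D$. This excludes $\alpha=5\beta$.

Suppose that $\alpha/\beta\in L$. Let $f\in\Z[X]$ be its primitive minimal polynomial, of degree $d\le[L:\Q]$. With $\sigma$ running over the automorphisms of $\Q(\zeta_m)$, the polynomial $\prod_\sigma(\sigma(\beta)X-\sigma(\alpha))$ lies in $\Z[X]$ and equals $cf^{D/d}$ for some $c\in\Q^*$. By Gauss's lemma, $c\in\Z$. On the unit circle, the product has modulus at most $8^D$, so $|f|\le8^d$ there. By Cauchy's estimate, the coefficients of $f$ have modulus at most $8^d$. This leaves finitely many $f$.
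\end{proof}

\section{Determination of convex subsets by X-rays}

\begin{defi}
The \emph{X-ray} of a finite set $F\subset\C$ in direction $u$ is the function $\ell\mapsto\card(F\cap\ell)$ on the lines parallel to $u$. We say that $U$ \emph{determines} the convex subsets of $\La$ if no two distinct ones have the same X-rays in all directions of $U$. A \emph{$U$-pair} consists of two nonempty finite sets $A,B\subset\C$ that have the same X-rays in all directions of $U$ and satisfy
\begin{equation}\label{sep}
A\cap\conv(B)=\varnothing=B\cap\conv(A)\,.
\end{equation}
\end{defi}

\begin{lem}\label{pairs}
Let $\La$ be an algebraic Delone set.
\begin{itemize}
\item[(a)] If $U$ does not determine the convex subsets of $\La$, there is a $U$-pair.
\item[(b)] If there is a $U$-polygon, there is a $U$-pair.
\item[(c)] If there is a $U$-polygon with vertices in $K_\La$, then $U$ does not determine the convex subsets of $\La$.
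\end{itemize}
\end{lem}
\begin{proof}
(a) Let $F\neq F'$ be convex subsets with the same X-rays. Then $A:=F\setminus F'$ and $B:=F'\setminus F$ have the same X-rays, so both are nonempty. Condition~\eqref{sep} holds because $\La\cap\conv(B)\subset F'$ and $\La\cap\conv(A)\subset F$.

(b) The lines of a direction $u\in U$ match the vertices in pairs. So the number of vertices is even, and so is the number strictly on either side of any one of these lines. If the vertices are put alternately into $A$ and $B$ along the boundary, each matched pair therefore has one vertex in each set. Condition~\eqref{sep} holds because vertices are extreme points.

(c) By (Hom), we may assume that the polygon $P$ has its vertices in $\La$. With $A,B$ as in~(b), the sets $P\setminus A$ and $P\setminus B$ are convex. Their intersections with $\La$ are distinct convex subsets of $\La$ with the same X-rays.
\end{proof}

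The next result is the geometric half of the proof.

\begin{prop}\label{fourier}
Suppose that $\card(U)\geq2$ and that there is a $U$-pair. Then there is a linear automorphism $\Psi$ of $\C$ such that $\rho(\Psi(u))$ is a root of unity for every $u\in U$.
\end{prop}
\begin{proof}
Let $A,B$ be a $U$-pair, and regard $A$ and $B$ as two colours. The X-rays in two directions determine the centroid of a set. So $A$ and $B$ have the same centroid, which we take to be $0$. Then $0\in\conv(A)\cap\conv(B)$. By~\eqref{sep}, $0\notin A\cup B$ and no ray from $0$ contains both colours.

List the points of $A\cup B$ anticlockwise around $0$, breaking ties arbitrarily. This cyclic list splits into maximal runs of one colour, which we call \emph{blocks}. Their number is even, say $2r$. Let $v_j$, $j\in\Z/2r\Z$, be their centroids, in anticlockwise order. None of this depends on a direction.

\smallskip
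\textbf{Step 1.} \emph{A second description of the blocks.} Fix $u\in U$ and view it as pointing to the right, so that the \emph{height} of a point $z$ is $\im(\bar uz)$. Arguments are measured from $u$. A \emph{row} is a nonempty intersection of $A\cup B$ with a horizontal line. A row contains equally many points of each colour, and by~\eqref{sep} none of its points lies between two of the other colour. So its left half has one colour and its right half has the other.

Form a second cyclic list of $A\cup B$: first the right halves from bottom to top, then the left halves from top to bottom. We claim that it has the same maximal runs as the first list, in the same cyclic order.

If there is a row of height $0$, its halves lie on opposite sides of $0$, as no ray contains both colours. Hence both lists can be cut open so as to run successively through the points of argument $0$, of positive height, of argument $\pi$, and of negative height. It suffices to show that the two resulting linear orders agree on every pair of points of opposite colours, since these comparisons determine the runs and their order.

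Only pairs $p,x$ in the same open half-plane need checking. After a half-turn, we may assume that both have positive height. Let $p$ be no higher than $x$, and suppose that $p$ lies in the right half of its row. Then $p$ precedes $x$ in the second list. Let $p'$ be a point in the left half of that row, and let $x'$ be the point of the segment $[0,x]$ at the height of $p$. The points $0$, $x$ and $p'$ all lie in the convex hull of the colour class of $x$, and hence so does the segment $[p',x']$. By~\eqref{sep}, this segment misses $p$. As $p'$ is to the left of $p$, so is $x'$. Thus $\arg p<\arg x$, as required. If $p$ lies in a left half, the mirror image of this argument shows that $x$ precedes $p$ in both lists. This proves the claim.

\smallskip
\textbf{Step 2.} \emph{A symmetry of the centroids.} Going from bottom to top, divide the rows into maximal groups of consecutive rows whose right halves have the same colour. Let $R_j$ and $L_j$ be the unions of the right halves and of the left halves in the $j$th group. The colours of $R_1,R_2,\dots,L_2,L_1$ alternate cyclically. By Step~1, there are therefore $r$ groups, and the blocks in anticlockwise order are
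$$
R_1,\dots,R_r,L_r,\dots,L_1\,.
$$
Each row of the $j$th group contributes equally many points to $R_j$ and $L_j$. So the centroids of $R_j$ and $L_j$ have the same height $y_j$, and the former lies strictly to the right of the latter. Thus there is an integer $k=k(u)$ with
\begin{equation}\label{sym}
\im(\bar uv_{k+j})=\im(\bar uv_{k+1-j})=y_j\quad(1\le j\le r),\qquad y_1<\dots<y_r\,.
\end{equation}
Moreover, $v_{k+1}-v_k$ and $v_{k+r+1}-v_{k+r}$ are nonzero and parallel to $u$. The residue of $k(u)$ modulo $r$ therefore determines $u\in U$. In particular, $r\geq2$.

\smallskip
\textbf{Step 3.} \emph{The first Fourier coefficient.} Define a linear map $\Psi\colon\C\to\C$ by
$$
\Psi(w):=\sum_{j\in\Z/2r\Z}\im(\bar wv_j)\,\zeta_{2r}^{\,j}\,.
$$
For $u\in U$, equation~\eqref{sym} gives
$$
\Psi(u)=2e^{(2k+1)\pi i/(2r)}\sum_{j=1}^ry_jc_j\,,\qquad\text{where }\ c_j:=\cos\frac{(2j-1)\pi}{2r}\,.
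$$
Since $c_{r+1-j}=-c_j$, the last sum equals $\sum_{j\le r/2}(y_j-y_{r+1-j})c_j$. This is a nonempty sum of negative terms. Hence $\Psi(u)\neq0$ and
$$
\rho(\Psi(u))=\zeta_{2r}^{\,2k(u)+1}\,.
$$
By Step~2, these roots of unity are distinct for distinct $u\in U$. So the image of $\Psi$ contains two nonparallel vectors, and $\Psi$ is an automorphism.
\end{proof}

Combining the two halves gives the theorem on $U$-polygons, \cite[Thm.~5.6]{HS}, with an explicit bound.

\begin{theorem}\label{polygon}
Let $\La$ be an algebraic Delone set, and let $U$ be a set of at least four pairwise nonparallel $\La$-directions. Suppose that there is a $U$-polygon or, more generally, a $U$-pair. Then
$$\card(U)\le\max\{N_\La,6\}\,.$$
Moreover, if any four directions of $U$ are ordered by the angles in $[0,\pi)$ that their lines make with the positive real axis, their cross ratio lies in the finite set $\mathcal C(K_\La^+)$.
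\end{theorem}
\begin{proof}
Take $\Psi$ from Proposition~\ref{fourier}. Composing it with complex conjugation if necessary, we may assume that it preserves orientation. The set $S:=\rho(\Psi(U))$ consists of $\card(U)$ roots of unity. By Section~\ref{cross}, its cross ratios are those of $U$. They lie in $K_\La^+\cap\Q(\mu)\subset\Q(\zeta_{N_\La})$, and Theorem~\ref{roots} gives the bound.

Four directions, ordered as stated, correspond to points $\zeta_m^{h_1},\dots,\zeta_m^{h_4}$ of $S$ with $h_1<h_2<h_3<h_4<h_1+m$. Their cross ratio is~\eqref{C} with $\{k_1,k_2\}=\{h_3-h_1,h_4-h_2\}$, $k_3=h_3-h_2$ and $k_4=h_4-h_1$. Finiteness is part of Lemma~\ref{height}.
\end{proof}

For the lower bounds we need some polygons. Their existence is known; compare~\cite[Fact~5.3]{HS}, \cite[Example~4.3]{GG} and~\cite[Prop.~1]{HMN}.

\begin{lem}\label{examples}
Let $\La$ be an algebraic Delone set. There is a $U$-polygon with vertices in $K_\La$
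\begin{itemize}
\item[(a)] for every set $U$ of at most three pairwise nonparallel $\La$-directions;
\item[(b)] for some set $U$ of $N$ such directions, if $N\geq4$ is even and $\zeta_N\in K_\La$;
\item[(c)] for some set $U$ of six such directions.
\end{itemize}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{basic}(a), we may enlarge $U$ to three directions and find nonzero $a,b,c\in K_\La$ parallel to them with $a+b+c=0$. The hexagon with vertices $\pm a,\pm b,\pm c$ is a linear image of a regular one and has edges parallel to $a,b,c$. It is a $U$-polygon.

(b) The numbers $t+\zeta_N$, $t\in\N$, are pairwise nonparallel, so one of them, say $z$, has $\rho(z)\notin\mu_N$. Then $\mu_Nz$ and $\mu_N\bar z$ are disjoint subsets of one circle. Together they are the vertices of a convex $2N$-gon, and they lie in $\Q(\zeta_N)$. For each $\omega\in\mu_N$, the reflection $w\mapsto\omega\bar w$ interchanges the two sets. It moves each vertex $w$ by a nonzero vector of $K_\La$, and $\rho(w-\omega\bar w)=-\omega$. So the direction of this vector depends only on $\omega$, and we obtain $N$ pairwise nonparallel $\La$-directions.

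(c) Choose $\tau\in K_\La\setminus\R$. The linear automorphism with $1\mapsto1$ and $\zeta_6\mapsto\tau$ maps $\Q(\zeta_6)$ into $K_\La$. Apply it to the polygon constructed in~(b) for $N=6$.
\end{proof}

We arrive at the main theorem, \cite[Thm.~5.10]{HS}.

\begin{theorem}\label{main}
Let $\La$ be an algebraic Delone set.
\begin{itemize}
\item[(a)] Some set of four pairwise nonparallel $\La$-directions determines the convex subsets of $\La$. One can take the directions of $1$, $\tau$, $\tau-1$, $\tau-5$ for any $\tau\in K_\La$ with $\im\tau>0$. No set of fewer than four $\La$-directions determines them.
\item[(b)] Every set of $c_\La:=\max\{N_\La,6\}+1$ pairwise nonparallel $\La$-directions determines the convex subsets of $\La$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{basic}(a), such a $\tau$ exists, and the four vectors in~(a) define $\La$-directions. They are listed by increasing angle. The linear automorphism with $\tau\mapsto1$ and $1\mapsto i$ shows that their cross ratio is $\langle\infty,0,-1,-5\rangle=5$, which is not in $\mathcal C$ by Lemma~\ref{height}. By Theorem~\ref{polygon}, there is no $U$-pair for this set $U$, nor for any set $U$ as in~(b). Lemma~\ref{pairs}(a) now gives both positive statements. The negative statement follows from Lemmas~\ref{examples}(a) and~\ref{pairs}(c).
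\end{proof}

The next result contains~\cite[Thm.~5.11(b)]{HS} and proves~\cite[Conjecture~1]{HMN}.

\begin{theorem}\label{magic}
Let $n\geq3$, let $\La$ be an $n$-cyclotomic Delone set, and put
$$c_n:=\max\{\lcm(n,2),6\}+1\,.$$
Every set of $c_n$ pairwise nonparallel $\La$-directions determines the convex subsets of $\La$. If $K_\La=\Q(\zeta_n)$, no smaller number has this property. In particular, $c_3=c_4=7$, $c_5=11$, $c_8=9$ and $c_{12}=13$ are optimal for the corresponding cyclotomic model sets.
\end{theorem}
\begin{proof}
Let $N:=\lcm(n,2)$. As $N_\La\le N$, the first statement follows from Theorem~\ref{main}(b). If $K_\La=\Q(\zeta_n)$, then $\zeta_N\in K_\La$. Parts~(b) and~(c) of Lemma~\ref{examples}, together with Lemma~\ref{pairs}(c), then give $c_n-1$ directions that do not determine the convex subsets.
\end{proof}

\section{Determination of convex bodies}

A \emph{convex body} is a compact convex subset of $\C$ with nonempty interior. Its \emph{continuous X-ray} in direction $u$ assigns to each line parallel to $u$ the length of its intersection with the body. In this section only, we quote the following theorem of Gardner and McMullen~\cite{GM}, in the form given in~\cite[Fact~6.1]{HS}.

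\begin{fact}\label{gm}
Let $\card(U)\geq2$. The convex bodies in $\C$ are determined by their continuous X-rays in the directions of $U$ if and only if there is no $U$-polygon.
\end{fact}

This yields~\cite[Thm.~6.2]{HS}, now with the optimal constant for every $n$.

\begin{theorem}
Theorems~\ref{main} and~\ref{magic} remain true if the convex subsets of $\La$ are replaced by the convex bodies in $\C$, and X-rays by continuous X-rays.
\end{theorem}
\begin{proof}
In the positive statements, Theorem~\ref{polygon} excludes a $U$-polygon. In the negative ones, Lemma~\ref{examples} provides one. Apply Fact~\ref{gm}, noting that if a set of directions fails to determine the convex bodies, then so does each of its subsets.
\end{proof}

\end{document}
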